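\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The 103 smooth 3-polytopes and the number 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lundman proved that there are exactly 103 smooth lattice 3-polytopes with at most 16 lattice points. We give a short proof that uses no computer calculation and no earlier classification in dimension three. The edges of a smooth 3-polytope carry integer degrees that add up to 24, while the edge lengths of a small polytope add up to less than 24. A shortest edge among those with the largest ratio of degree to length then determines the shape of the polytope, in one of four ways. This structural step works up to 19 lattice points. It also shows that a smooth 3-polytope with an interior lattice point has at least 21 lattice points, which is sharp.
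\end{abstract}

\maketitle

\section{Introduction}

A lattice polytope is \emph{smooth} if the primitive edge directions at each vertex form a lattice basis. We consider polytopes up to affine lattice isomorphism, written $\cong$. Let $N(P)$ be the number of lattice points of $P$, let $\ell(e)$ be the lattice length of an edge $e$, and put
\[
\lambda(P)=\sum_e\ell(e).
\]
Let $\Delta_n$ be the standard simplex. All parameters below are integers. We use three constructions of smooth 3-polytopes.

\emph{Prisms.} For $m,c\ge1$ and $p\ge q\ge0$, let
\[
R_m(c;p,q)=\{(x,y,z):(x,y)\in m\Delta_2,\ 0\le z\le c+px+qy\}.
\]
Its vertical edges have lengths $c$, $c+mq$ and $c+mp$.

\emph{Cayley sums.} For smooth polygons $Q_0,Q_1$ with the same normal fan, let
\[
Q_0*Q_1=\conv\bigl((Q_0\times\{0\})\cup(Q_1\times\{1\})\bigr).
\]
Its edges are those of $Q_0$ and $Q_1$, together with edges of length 1 joining corresponding vertices. It is smooth and has $N(Q_0)+N(Q_1)$ lattice points. Its isomorphism class does not change if we swap the polygons, translate one by a lattice vector, or apply the same element of $GL_2(\Z)$ to both.

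\emph{Cuts.} Suppose that the three edges at a vertex $v$ of a smooth 3-polytope have length at least 2. Put $v$ at the origin with these edges along the positive axes. To \emph{cut} $v$ is to intersect the polytope with $\{x+y+z\ge1\}$. This removes the single lattice point $v$, shortens three edges by 1, and creates a facet $\cong\Delta_2$. The result is smooth and has the same $\lambda$.

We also name some smooth polygons. For $c,h\ge1$ and $r\ge0$, let
\[
T_r(c,h)=\{0\le y\le h,\ 0\le x\le c+ry\},\qquad N(T_r(c,h))=(h+1)(c+1+rh/2).
\]
We write $[c\times h]$ for the rectangle $T_0(c,h)$. The pentagon $\Pi_5=[0,2]^2\cap\{x+y\le3\}$ has 8 lattice points, and the hexagon $\Pi_6=[0,2]^2\cap\{1\le x+y\le 3\}$ has 7.

\begin{theorem}[Lundman \cite{Lun}]\label{main}
Up to isomorphism there are exactly $103$ smooth 3-polytopes with at most $16$ lattice points. They are the following.
\begin{center}\upshape
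\begin{tabular}{clr}
\toprule
Row & Polytopes & Number\\
\midrule
1 & $\Delta_3$ and $2\Delta_3$ & 2\\
2 & $R_1(c;p,q)$ with $3c+p+q\le13$ & 67\\
3 & $R_2(1;1,0)$ & 1\\
4 & $m\Delta_2*n\Delta_2$ with $(m,n)=(2,1),(2,2),(3,1),(3,2)$ & 4\\
5 & $T_p(c,1)*T_p(c+q,1)$ with $p\ge q\ge0$ and $2c+p+q\le6$ & 14\\
6 & the Cayley sums of quadrilaterals in Table~\ref{nine} & 9\\
7 & $\Pi_5*\Pi_5$ and $\Pi_6*\Pi_6$ & 2\\
8 & $R_2(1;1,0)$ cut at one or both ends of its edge of length 3; & 4\\
 & $R_2(2;0,0)$ cut at two non-adjacent vertices; & \\
 & $3\Delta_3$ cut at all four vertices & \\
\bottomrule
\end{tabular}
\end{center}
The $99$ polytopes in rows 1--7 are strict Cayley polytopes, and the four in row 8 are not.
\end{theorem}

Section~\ref{toric} recalls the term ``strict Cayley'' and gives the equivalent statement about toric embeddings.

\subsection*{Previous work}
Bogart et al.\ \cite{BHH} proved that there are finitely many smooth polytopes with a given number of lattice points. Lorenz \cite{Lor} listed by computer those with at most 12 lattice points in dimensions two and three.

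Lundman's proof of Theorem~\ref{main} is the only direct one I know. It uses Lorenz's list of 41 polygons, tables of triangulations of the sphere, and the Miyake--Oda classification of minimal smooth three-dimensional fans with at most eight rays \cite[Theorem 1.34]{Oda}. It examines fifteen types of triangulation, and then the possible blow-ups and gluings of facets. Balletti \cite{Bal} later extended these classifications by a computer enumeration of lattice polytopes by volume.

Smooth 3-polytopes \emph{without interior lattice points} were classified by Ogata \cite[Proposition 1]{Oga} through an analysis of slices. Di Rocco, Haase, Nill and Paffenholz \cite[Appendix A]{DHNP} deduced such a classification from Fujita's adjunction theory. To use these results for Theorem~\ref{main}, one would still have to exclude interior points and carry out the count.

\subsection*{What is new}
The contribution is the proof, which uses none of the results above. Apart from basic convexity, it needs only Euler's formula and the textbook description of smooth complete fans in the plane. All the three-dimensional case analysis is replaced by the following theorem.

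\begin{theorem}\label{structure}
Let $P$ be a smooth 3-polytope.
\begin{enumerate}
\item[(a)] $P$ has at least $\lambda(P)-4$ lattice points on its boundary.
\item[(b)] If $\lambda(P)<24$, then $P$ is obtained by a possibly empty sequence of cuts from a simplex $m\Delta_3$ with $m\le3$, a prism $R_m(c;p,q)$ with $m\le2$, or a Cayley sum $Q_0*Q_1$.
\end{enumerate}
In particular, \textup{(b)} applies whenever $N(P)\le19$.
\end{theorem}

The families in (b) are those that appear in \cite{Oga,DHNP}. The new points are the criterion $\lambda<24$ and the short argument of Lemma~\ref{extremal}.

The ideas come from toric geometry, although the proofs do not use it. The degree $d(e)$ defined below is the anticanonical degree of an invariant curve. The identity $\sum d(e)=24$ is the known formula $c_1c_2=24$; see \cite{GHS} for a combinatorial treatment. The ratio $\tau$ below is the nef value of adjunction theory, and our choice of edge imitates the choice of an extremal ray in Reid's toric Mori theory \cite{Reid}. Part (a) sharpens Lundman's idea of combining Euler's formula with interior points of facets.

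\section{Polygons}

Let $Q$ be a smooth polygon with edges $e_1,\dots,e_k$ and primitive edge directions $u_1,\dots,u_k$, taken counterclockwise. Since $\det(u_i,u_{i+1})=1$, we have
\[
u_{i-1}+u_{i+1}=a_iu_i
\]
for an integer $a_i$. We call $a_i=a_Q(e_i)$ the \emph{index} of $e_i$ in $Q$. It does not depend on the orientation.

The classification of smooth complete fans in the plane \cite[\S2.5]{Ful} says the following. In a suitable lattice basis, the cyclic sequence $(u_i)$ arises from
\[
(1,0),(0,1),(-1,-1)\qquad\text{or}\qquad(1,0),(0,1),(-1,r),(0,-1)
\]
by repeatedly inserting the sum of two consecutive vectors between them. These two sequences have index sums $-3$ and $0$. An insertion adds an index 1 and raises its two neighbours by 1. Hence
\begin{equation}\label{twelve}
a_1+\dots+a_k=3k-12 .
\end{equation}
The second sequence contains two opposite vectors, and so does the first after one insertion. Hence $Q$ has two parallel edges if $k\ge4$.

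\begin{lemma}\label{polygons}
Let $Q$ be a smooth $k$-gon.
\begin{enumerate}
\item[(a)] If $k=3$, then $Q\cong m\Delta_2$. If $k=4$, then $Q\cong T_r(c,h)$.
\item[(b)] $Q$ has at least $(k-4)/2$ interior lattice points.
\item[(c)] If $k\ge5$ and $N(Q)\le9$, then $Q\cong\Pi_5$ or $Q\cong\Pi_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=3$, then $u_1+u_2+u_3=0$, so the three lengths are equal. If $k\ge4$, put two parallel edges on the lines $y=0$ and $y=h>0$. By smoothness, the edges next to them have directions of the form $(*,\pm1)$. For $k=4$, a shear and possibly a reflection now give $T_r(c,h)$. This proves (a), and (b) is trivial for $k\le4$.

Let $k\ge5$, and let $w(y)$ be the length of the horizontal slice at height $y$. There are $k-4$ vertices at heights $1,\dots,h-1$, with at most two at each height. The function $w$ is concave and not affine, and $w(0),w(h)\ge1$. So $w(y)>1$ for $0<y<h$. Each of the heights $1,\dots,h-1$ therefore carries an interior lattice point, which gives (b).

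The slices at heights $0,1,h-1,h$ have lattice endpoints. If $h\ge3$, they contain at least $2+3+3+2=10$ lattice points. So in (c) we have $h=2$ and $k\le6$. By smoothness, each vertex at height 1 lowers the slope of $w$ by exactly 1. Thus
\[
2w(1)-w(0)-w(2)=k-4,\qquad N(Q)=3w(1)+7-k .
\]
This forces $w(1)=2$. Up to reflection, $(w(0),w(2))$ is $(2,1)$ for $k=5$ and $(1,1)$ for $k=6$. After a shear and possibly a reflection, these polygons are $\Pi_5$ and $\Pi_6$.
\end{proof}

\section{Proof of Theorem~\ref{structure}}

Let $P$ have $V$ vertices, $E$ edges and $\Phi$ facets. Each facet $F$ is a smooth polygon, say with $k_F$ edges. Since $P$ is simple, Euler's formula gives
\[
V=2\Phi-4,\qquad E=3\Phi-6,\qquad \sum_Fk_F=2E .
\]
The edges of $P$ contain $V+\lambda(P)-E$ lattice points. By Lemma~\ref{polygons}(b), the relative interiors of the facets contain at least $\sum_F(k_F-4)/2=E-2\Phi$ more. The total is at least $\lambda(P)+V-2\Phi=\lambda(P)-4$. This proves (a).

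\subsection{The degree of an edge}
Let $e=[v,w]$ be an edge of length $\ell$, contained in the facets $F$ and $G$. Put $a=a_F(e)$ and $b=a_G(e)$, and define the \emph{degree} of $e$ by
\[
d(e)=2-a-b .
\]
Summing \eqref{twelve} over all facets gives
\begin{equation}\label{24}
\sum_ed(e)=2E-\sum_F(3k_F-12)=12\Phi-4E=24 .
\end{equation}

Choose lattice coordinates in which $v=0$, the edges at $v$ lie along the positive axes, $w=(\ell,0,0)$, $F\subset\{z=0\}$ and $G\subset\{y=0\}$. We call these \emph{standard coordinates} for $e$. The edge directions at $w$ are $(-1,0,0)$, $(a,1,0)$ and $(b,0,1)$. So the four facets that meet $e$ are given by the inequalities
\begin{equation}\label{frame}
x\ge0,\qquad y\ge0,\qquad z\ge0,\qquad x\le\ell+ay+bz .
\end{equation}

Let $s(v)$ denote the sum of the three primitive edge directions at a vertex $v$. Then
\[
s(v)-s(w)=(1,1,1)-(a+b-1,1,1)=d(e)\,u_e ,
\]
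where $u_e$ is the primitive vector pointing from $v$ to $w$. Also $w-v=\ell(e)u_e$. Orient the edges of any facet $F$ cyclically. Both differences telescope, so
\begin{equation}\label{closed}
\sum_{e\subset F}d(e)\,u_e=0=\sum_{e\subset F}\ell(e)\,u_e .
\end{equation}

\subsection{Extremal edges}
Let $\tau=\max_e d(e)/\ell(e)$. Call an edge \emph{extremal} if it attains this maximum and has the least length among the edges that do.

\begin{lemma}\label{extremal}
Let $e$ be an extremal edge of $P$, and let $F$ be a facet containing $e$ with $a=a_F(e)\le0$. Then either $a=0$ and $F$ is a quadrilateral, or $a=-1$ and $F$ is a triangle all of whose edges are extremal.
\end{lemma}

\begin{proof}
For each edge $f$, put $\mu(f)=\tau\ell(f)-d(f)\ge0$. Then $\mu(e)=0$, and by \eqref{closed},
\begin{equation}\label{mu}
\sum_{f\subset F,\ f\ne e}\mu(f)\,u_f=0 .
\end{equation}
Use standard coordinates for $e$, and write $\ell=\ell(e)$. Since $a\le0$, the polygon $F$ lies in the strip $0\le x\le\ell$. The edge $e$ crosses the whole strip, so by convexity $x$ decreases weakly from $\ell$ to $0$ along the rest of the boundary of $F$.

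Thus every term of \eqref{mu} has $x$-coordinate at most 0. It follows that each edge $f\ne e$ of $F$ that is not parallel to the $y$-axis has $\mu(f)=0$. Since $e$ is extremal, each such edge has length at least $\ell$. But together these edges lower $x$ by only $\ell$. So there is exactly one of them, it has length $\ell$, and its direction has $x$-coordinate $-1$.

If $a=0$, both neighbours of $e$ are parallel to the $y$-axis, and $F$ is a quadrilateral. If $a<0$, the edge just found is the neighbour of $e$ with direction $(a,1)$. So $a=-1$ and $F=\ell\Delta_2$. By \eqref{mu}, $\mu$ vanishes on the third edge as well.
\end{proof}

\subsection{The four cases}
We prove (b) by induction on the number of facets. Since $\lambda(P)<24$, equation \eqref{24} gives $\tau>1$. Take an extremal edge $e$, in standard coordinates with $a\le b$. By Lemma~\ref{extremal} and $\tau>1$,
\[
-1\le a\le b,\qquad 1\le\ell<2-a-b .
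\]
This leaves four cases.

\smallskip
\emph{Case 1: $(a,b)=(-1,-1)$ and $\ell\le3$.}
By \eqref{frame}, $P\subset\ell\Delta_3$. The triangles $F$ and $G$ contain all four vertices of $\ell\Delta_3$. So $P=\ell\Delta_3$.

\smallskip
\emph{Case 2: $(a,b)=(-1,0)$ and $\ell\le2$.}
Here $F=\ell\Delta_2\times\{0\}$. By \eqref{frame}, its neighbouring facets lie in the planes $x=0$, $y=0$ and $x+y=\ell$. So the three edges leaving $F$ are vertical, and each edge of $F$ has index 0 in its other facet. The edges of $F$ are extremal, so by Lemma~\ref{extremal} these three facets are quadrilaterals.

The upper ends of the three vertical edges are therefore pairwise adjacent. The graph of $P$ is connected and 3-regular, so $P$ has no vertices besides these six. The top facet lies in a plane $z=c+px+qy$, and smoothness at $(0,0,c)$ gives $p,q\in\Z$. After permuting the vertices of $F$, we have $p\ge q\ge0$. So $P\cong R_\ell(c;p,q)$.

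\smallskip
\emph{Case 3: $(a,b)=(0,0)$ and $\ell=1$.}
By \eqref{frame}, $P$ has facets $Q_0$ and $Q_1$ in the planes $x=0$ and $x=1$, and these contain all its vertices. Every other facet meets both $Q_0$ and $Q_1$. Since $P$ is simple, it meets each of them in an edge. Hence $Q_0$ and $Q_1$ have the same edge normals, and $P\cong Q_0*Q_1$.

\smallskip
\emph{Case 4: $(a,b)=(-1,1)$ and $\ell=1$.}
Here $F=\Delta_2\times\{0\}$. By \eqref{frame}, its three neighbouring facets bound the cone
\[
C=\{x\ge0,\ y\ge0,\ x+y\le1+z\}\supset P .
\]
This cone has apex $o=(0,0,-1)$, and its ray directions $(0,0,1)$, $(1,0,1)$, $(0,1,1)$ form a lattice basis. Every segment from $o$ to a point of $P$ meets $C\cap\{z=0\}=F$. Therefore
\[
P':=\conv(P\cup\{o\})=P\cup\conv(F\cup\{o\}).
\]
In $P'$, the three edges leaving $F$ are prolonged by one unit and meet at $o$. Nothing changes near the vertices outside $F$. So $P'$ is smooth, and $P$ is $P'$ cut at $o$. Since $P'$ has one facet fewer and $\lambda(P')=\lambda(P)$, the induction hypothesis applies to $P'$. This proves Theorem~\ref{structure}.\qed

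\begin{corollary}
A smooth 3-polytope with an interior lattice point has at least $21$ lattice points. Equality holds for $\Pi_6\times[0,2]$.
\end{corollary}

\begin{proof}
Each polytope in Theorem~\ref{structure}(b) lies in $3\Delta_3$, in $2\Delta_2\times\R$ or in $\R^2\times[0,1]$, so it has no interior lattice point. An interior lattice point thus forces $\lambda\ge24$, and then (a) gives at least 20 boundary points.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $P$ be smooth with $N(P)\le16$. By Theorem~\ref{structure}, $P$ is obtained by cuts from a simplex, prism or Cayley sum $B$ as listed there.

\subsection{The possible cuts}
A vertex created by a cut lies on an edge of length 1, so it can never be cut. Hence $P$ is obtained by cutting a set $S$ of vertices of $B$, and $N(P)=N(B)-|S|$. A set $S$ can be cut exactly when the length of every edge of $B$ exceeds the number of its endpoints in $S$.

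\begin{itemize}
\item If $B$ is $\Delta_3$, $R_1(c;p,q)$ or a Cayley sum, then every vertex lies on an edge of length 1. So $P=B$.
\item If $B=2\Delta_3$, then $|S|\le1$. So $P$ is $2\Delta_3$ or the Cayley sum $2\Delta_2*\Delta_2$.
\item If $B=3\Delta_3$, then $N(B)=20$. So all four vertices are cut.
\item If $B=R_2(c;p,q)$, then $S$ contains at most one vertex of each triangular facet. So $N(B)=6(c+1)+4(p+q)\le18$, which leaves three prisms.
\begin{itemize}
\item $R_2(1;0,0)$ is the Cayley sum $2\Delta_2*2\Delta_2$.
\item $R_2(1;1,0)$ has 16 points and vertical edges of lengths $1,1,3$. We may cut neither, one or both ends of the last edge. The symmetry $z\mapsto1+x-z$ exchanges these ends.
\item $R_2(2;0,0)=2\Delta_2\times[0,2]$ has 18 points, and all its edges have length 2. We must cut two non-adjacent vertices, and this choice is unique up to symmetry.
\end{itemize}
\end{itemize}
So $P$ is in row 1, 3 or 8, or it is a prism $R_1(c;p,q)$, or it is a Cayley sum.

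\subsection{The prisms $R_1$}
We have $N(R_1(c;p,q))=3+(3c+p+q)$. The vertical edge lengths $c+p\ge c+q\ge c$ therefore range over the partitions of $3,4,\dots,13$ into three positive parts. Their number is
\[
1+1+2+3+4+5+7+8+10+12+14=67 .
\]
This is row 2.

\subsection{The Cayley sums}
Let $P=Q_0*Q_1$, where $Q_0$ and $Q_1$ are $k$-gons with $N(Q_0)+N(Q_1)\le16$. We apply Lemma~\ref{polygons}.

\smallskip
\emph{Triangles.} The triangles $m\Delta_2$ have $3,6,10,15,\dots$ lattice points. We get $\Delta_2*\Delta_2=R_1(1;0,0)$, which is in row 2, and the four polytopes of row 4.

\smallskip
\emph{Five or more edges.} By Lemma~\ref{polygons}(c), each $Q_i$ has at least 7 lattice points. So each has at most 9, and both are copies of $\Pi_5$ or both are copies of $\Pi_6$. In these two polygons, an edge of index $a$ has length $2-a$. The common normal fan therefore makes $Q_1$ a translate of $Q_0$. This is row 7.

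\smallskip
\emph{Quadrilaterals.} We may take $Q_i=T_r(c_i,h_i)$ with a common $r$. There are three possibilities.

(i) \emph{Either $h_0=h_1=1$, or $r=0$ and $c_0=c_1=1$.} Exchanging $x$ and $y$ reduces the second alternative to the first. After possibly swapping $Q_0$ and $Q_1$,
\[
P=\{0\le y\le1,\ 0\le z\le1,\ 0\le x\le c+py+qz\}=T_p(c,1)*T_p(c+q,1)
\]
with $p,q\ge0$. By exchanging $y$ and $z$, we may assume $p\ge q$. The condition $N(P)=4(c+1)+2(p+q)\le16$ allows $9$, $4$ and $1$ pairs $(p,q)$ for $c=1$, $2$ and $3$. These are the 14 polytopes of row 5.

(ii) \emph{$r\ge1$ and, say, $h_0\ge2$.} Then $N(Q_1)\ge5$, so $N(Q_0)\le11$. This forces $Q_0=T_1(1,2)$, which has 9 points. So $Q_1$ is $T_1(1,1)$ or $T_1(2,1)$.

(iii) \emph{$r=0$, some $c_i\ge2$, and some $h_j\ge2$.} We work up to exchanging $x$ and $y$. If one rectangle has both sides at least 2, it has at most 12 points. It is then either $[2\times2]$, paired with $[1\times1]$ or $[2\times1]$, or it is $[3\times2]$, paired with $[1\times1]$. Otherwise the rectangles are $[m\times1]$ and $[1\times n]$ with $m\ge n\ge2$ and $m+n\le6$.

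Cases (ii) and (iii) give the $2+3+4=9$ polytopes of Table~\ref{nine}. We call an edge \emph{long} if its length is at least 2.

\begin{table}[ht]
\begin{tabular}{lcl}
\toprule
Polytope & $N$ & Lengths of the long edges\\
\midrule
$T_1(1,2)*T_1(1,1)$ & 14 & $3,2,2,2$\\
$T_1(1,2)*T_1(2,1)$ & 16 & $3,3,2,2,2$\\
${[2\times2]}*[1\times1]$ & 13 & $2,2,2,2$\\
${[2\times2]}*[2\times1]$ & 15 & $2,2,2,2,2,2$\\
${[3\times2]}*[1\times1]$ & 16 & $3,3,2,2$\\
${[2\times1]}*[1\times2]$ & 12 & $2,2,2,2$\\
${[3\times1]}*[1\times2]$ & 14 & $3,3,2,2$\\
${[4\times1]}*[1\times2]$ & 16 & $4,4,2,2$\\
${[3\times1]}*[1\times3]$ & 16 & $3,3,3,3$\\
\bottomrule
\end{tabular}
\medskip
\caption{Row 6 of Theorem~\ref{main}.}\label{nine}
\end{table}

So the list is complete. By construction, every entry is smooth and has at most 16 lattice points.

\subsection{No repetitions}
The polytopes in row 8 are the only ones with both a triangular facet and more than five facets. Their pairs $(\Phi,N)$ are $(6,15)$, $(7,14)$, $(7,16)$ and $(8,16)$, which are distinct. We sort the other 99 by their number of facets.

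\begin{itemize}
\item \emph{Four facets} (row 1). The two simplices have $N=4$ and $N=10$.
\item \emph{Five facets} (rows 2--4). In row 2, the edge lengths are $c,c+q,c+p$ and six 1's, and they determine $(c,p,q)$. Both triangular facets in this row have side 1. The five polytopes in rows 3 and 4 have a larger triangular facet. Their values of $N$ are $16$ and $9,12,13,16$. Of the two with $N=16$, only one has a facet $3\Delta_2$.
\item \emph{Six facets} (rows 5 and 6). In row 5, the edge lengths are $c,c+q,c+p,c+p+q$ and eight 1's, and they determine $(c,p,q)$. All long edges of such a polytope are parallel. Each polytope in row 6 has two non-parallel long edges, and Table~\ref{nine} distinguishes these nine from one another.
\item \emph{Seven or eight facets} (row 7). There is one polytope of each kind.
\end{itemize}
The total is $2+67+1+4+14+9+2+4=103$.

\subsection{Strict Cayley polytopes and toric embeddings}\label{toric}
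A \emph{strict Cayley polytope of order $s$} is one isomorphic to $\conv\bigcup_{i=0}^t(P_i\times\{sv_i\})$. Here $t\ge1$, the $v_i$ are the vertices of $\Delta_t$, and the $P_i$ are lattice polytopes with the same normal fan. Row 1 has this form with four points, rows 2 and 3 with three segments and $s\le2$, and rows 4--7 with two polygons and $s=1$. A strict Cayley 3-polytope is combinatorially a simplex or a prism over a polygon. If it has a triangular facet, it therefore has at most five facets. This excludes row 8 and completes the proof of Theorem~\ref{main}.\qed

\medskip
The standard toric dictionary \cite{CLS} identifies smooth 3-polytopes with $N$ lattice points with smooth toric threefolds embedded in $\PP^{N-1}$ by a complete linear system. Smooth strict Cayley polytopes give $\PP^t$-bundles over the toric variety of $P_0$ (see \cite{DDP}), and cuts give blow-ups of fixed points. So there are exactly 103 such embeddings in $\PP^n$ with $n\le15$, and they fall into Lundman's four categories:
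\begin{enumerate}
\item[(i)] $\PP^3$, embedded in $\PP^3$ or $\PP^9$ (row 1);
\item[(ii)] $\PP^2$-bundles over $\PP^1$, with $5\le n\le15$ (rows 2 and 3);
\item[(iii)] $\PP^1$-bundles over $\PP^2$, over a Hirzebruch surface $\mathbb F_r$ with $0\le r\le4$, or over the blow-up of $\PP^2$ at two or three points, with $5\le n\le15$ (rows 4--7);
\item[(iv)] three blow-ups of $\PP^2$-bundles over $\PP^1$ at one or two points, in $\PP^{14}$, $\PP^{13}$ and $\PP^{15}$, and the blow-up of $\PP^3$ at four points, in $\PP^{15}$ (row 8).
\end{enumerate}
In particular, every one that is minimal with respect to equivariant blow-ups lies in (i), (ii) or (iii).

\end{document}
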